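# Roots of moments of moments: orthogonal groups, circular ensembles and multiplicities

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

For a unitary matrix $g$ and a positive integer $q$, put
$$Z_q(g)=\int_0^{2\pi}|\det(1-e^{-i\phi}g)|^{2q}\,\frac{d\phi}{2\pi}.$$
The moments of moments $\mathbb E[Z_q^k]$ over $U(N)$, $Sp(2N)$ and $SO(2N)$ are polynomials in $N$ (Bailey–Keating [BK], Assiotis–Bailey–Keating [ABK]). We denote them by $P^U_{k,q}$, $P^{Sp}_{k,q}$ and $P^{SO}_{k,q}$. Except for $P^{SO}_{1,1}$, their degrees are respectively
$$k^2q^2-k+1,\qquad kq(2kq+1)-k,\qquad kq(2kq-1)-k.$$

To my knowledge, the best results on their roots are those of Assiotis, Eriksson and Ni [AEN]. They proved that the integer roots of $P^U_{k,q}$ are $-1,\dots,-(2kq-1)$, that those of $P^{Sp}_{k,q}$ are $-1,\dots,-2kq$, and that both polynomials have a reflection symmetry. They conjectured the analogue for $SO(2N)$ (Remark 1.7). They also asked for the multiplicities of the integer roots (Remark 1.5). These were known only in finitely many computed examples and for the Keating–Snaith product $P^U_{1,q}$, where they are as large as $q$. For the circular ensembles $\mathrm C\beta\mathrm E_N$, Assiotis [A] obtained a combinatorial formula and leading asymptotics.

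Our first theorem contains both main theorems of [AEN] and proves their conjecture.

**Theorem 1.** Let $q_1,\dots,q_k$ be positive integers with sum $n$. Consider one of the following ensembles, with $n\ge2$ for the orthogonal groups and their cosets.

| Ensemble | $\iota$ | $\rho$ |
|---|---|---|
| $\mathrm C\beta\mathrm E_N$, $\theta=2/\beta\in\mathbb N$ | $2\theta n$ | $k-1$ |
| $Sp(2N)$, $O^-(2N+2)$ | $2n+1$ | $k$ |
| $SO(2N+1)$, $O^-(2N+1)$ | $2n$ | $k$ |
| $SO(2N)$ | $2n-1$ | $k$ |

Put $\omega(N)=\prod_{0<m<\theta n,\ \theta\nmid m}(1+N/m)$ in the first row, and $\omega=1$ otherwise. Then $\mathbb E[Z_{q_1}\cdots Z_{q_k}]$ agrees for $N\ge1$ with a polynomial $P(N)$. The integer roots of $Q=\omega P$ are exactly $-1,\dots,-(\iota-1)$, and
$$Q(-\iota-N)=(-1)^{n+\rho}Q(N).$$

The case $\theta=1$ is $U(N)$, where $\omega=1$. The case $\theta=2$ is the COE, for which even polynomiality appears to be new when $k\ge2$.

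The remaining theorems strengthen the conclusions of [AEN] for the original polynomials. Theorem 2 answers their multiplicity question for three infinite families.

**Theorem 2.** For every odd prime $p$, all integer roots of
$$P^U_{p,1},\qquad P^U_{2,(p+1)/2},\qquad P^{Sp}_{1,(p+1)/2}$$
are simple.

**Theorem 3.** Let $q\ge1$.

(a) All real roots of $P^U_{2,q}$ lie in $[1-4q,-1]$, and all real roots of $P^{Sp}_{1,q}$ lie in $[-2q,-1]$. The endpoints are simple roots.

(b) All odd integer roots of $P^U_{2,q}$ are simple, as are $-2$, $-2q$ and $2-4q$.

**Theorem 4.** Let $q\ge3$. Let $P$ be $P^U_{2,q}$, $P^{Sp}_{1,q}$ or $P^{SO}_{1,q}$, or let $P=P^U_{3,q}$ with $q$ odd. Let $d=\deg P$, and let $p$ be the largest prime not exceeding $d$. Then at most $d-p$ integer roots of $P$ are multiple. Consequently, the proportion of integer roots that are simple tends to $1$ as $q\to\infty$ outside a set of density zero.

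We do not determine the multiplicities for all $(k,q)$. Multiple roots do occur: the symmetry forces one at $-kq$ for $P^U_{k,q}$ when $k$ is odd and $q$ is even.

## 2. A reciprocity lemma

Write $t_i=e^{y_i}$ and $\langle x\rangle=2\sinh(x/2)$. We use two sets of positive roots.

* **Type A:** the vectors $e_i-e_j$ with $i<j$. Here $\rho=k-1$ and $\Gamma=\{a\in\mathbb Z^k:\sum a_i=0\}$.
* **Type C:** the vectors $e_i\pm e_j$ with $i<j$, and $2e_i$. Here $\rho=k$ and $\Gamma=2\mathbb Z^k$.

For a positive root $\alpha$, put $\langle\alpha\rangle=\langle\alpha\cdot y\rangle$ and $c_\alpha=(t^{\alpha/2}+t^{-\alpha/2})/\langle\alpha\rangle$. Let CT denote the constant term after expanding $1/\langle\alpha\rangle=\sum_{l\ge0}t^{-(l+1/2)\alpha}$. On Laurent polynomials this is the usual constant term.

Call
$$f(s;t)=t^{sa}\,R\big(s,(c_\alpha)_\alpha\big)\prod_\alpha\langle\alpha\rangle^{-m_\alpha}$$
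*admissible* if $a\in\Gamma$, $R$ is a polynomial, the $m_\alpha$ are nonnegative integers, and the roots with $m_\alpha>0$ span a space of dimension $\rho$. Put $f^*(s;t)=f(-s;t^{-1})$.

**Lemma 5.** Fix $\sigma\in\{0,\frac12\}$. For admissible $f$ there is a polynomial $L_f$ with $\operatorname{CT}f(s;\cdot)=L_f(s)$ for all $s\in\sigma+\mathbb Z_{\ge0}$. It satisfies
$$L_{f^*}(s)=(-1)^\rho L_f(-s).$$
If $\sigma=0$ and $\rho>0$, then $L_f(0)=0$.

This is a form of the zonotope phenomenon for vector partition functions [DM, SV]. The proof uses the irrational decompositions of Beck and Sottile [BS].

*Proof.* The case $\rho=0$ is trivial. By linearity, factoring out powers of $s$ and expanding the numerators of the $c_\alpha$, we may assume
$$f=t^{sa}\prod_{i=1}^w\frac{t^{(1/2-\xi_i)\alpha_i}}{\langle\alpha_i\rangle}.$$
Here $\xi_i\in\{0,\frac12,1\}$, and the $\alpha_i$ with $\xi_i=\frac12$ span. We can therefore move $\xi$ into $(0,1)^w$ without changing $\sum\xi_i\alpha_i$, and hence without changing $f$.

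Define
$$H=\Big\{(x,s):\sum x_i\alpha_i=sa\Big\},\qquad X=H\cap\big((\xi,\sigma)+\mathbb Z^{w+1}\big).$$
Then $\operatorname{CT}f$ counts the points of $X$ at height $s$ with $x\ge0$, and $(-1)^w\operatorname{CT}f^*$ is the same count for $-X$. All such points have $x>0$ in every coordinate. There are none at height $0$, since the positive roots lie in an open half-space.

Consider the polytope $\Pi=\{x\ge0:\sum x_i\alpha_i=a\}$. If it has no strictly positive point, both counts vanish for $s\ge0$. Otherwise it has dimension $D=w-\rho$.

The vertices of $\Pi$ are integral. Indeed, a vertex expresses $a$ in terms of linearly independent roots. View these roots as edges and loops of a graph on $\{1,\dots,k\}$. In type A the graph is a forest, and removing leaves successively shows that the coefficients are integers. In type C each component has at most one cycle. A leaf edge has an even coefficient, and removing it leaves a vector in $2\mathbb Z^k$. What finally remains consists of loops and cycles, each of determinant $\pm2$, so Cramer's rule gives integers.

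Triangulate $\Pi$ using its vertices. Perturb $\xi$ generically, keeping $\sum\xi_i\alpha_i$ fixed, so that $\pm X$ miss the boundaries in $H$ of the cones over the simplices. Consider a simplex with vertices $v_0,\dots,v_D$. Each point of $X$ in its cone is uniquely of the form $\pi+\sum l_i(v_i,1)$, where $l_i\in\mathbb Z_{\ge0}$ and $\pi\in X$ lies in the open parallelepiped spanned by the $(v_i,1)$.

The height $h$ of $\pi$ lies in $(0,D+1)$. So $\pi$ contributes the polynomial $\binom{s-h+D}{D}$ for every $s\in\sigma+\mathbb Z_{\ge0}$. The map $\pi\mapsto\sum(v_i,1)-\pi$ is a bijection onto the corresponding points of $-X$, and the image of $\pi$ contributes
$$\binom{s+h-1}{D}=(-1)^D\binom{-s-h+D}{D}.$$
Since $(-1)^{w+D}=(-1)^\rho$, the lemma follows. ∎

## 3. Proof of Theorem 1

Put $s=N+\iota/2$. For $|t_i|=1$ let
$$F_N(t)=\mathbb E\prod_i|\det(1-g/t_i)|^{2q_i}.$$
This Laurent polynomial has constant term $\mathbb E\prod Z_{q_i}$. We will construct a finite sum $f$ of admissible functions such that:

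1. $f(s;t)=\omega(N)F_N(t)$ for $N\ge1$, and $\operatorname{CT}f>0$ at $N=0$;
2. $f(s;t)=0$ for integers $N$ with $-\iota/2\le N<0$;
3. $f^*=(-1)^nf$.

By Lemma 5, $Q=\operatorname{CT}f$ is then a polynomial with the stated symmetry. It vanishes at the integers in $[-\iota/2,-1]$ and is positive at the integers $N\ge0$. By symmetry, its integer roots are as claimed. The roots of $\omega$ are simple and are among them, so $P=Q/\omega$ is a polynomial.

### Symplectic and orthogonal ensembles

The map $g\mapsto-g$ identifies the moments for $O^-(2N+1)$ and $SO(2N+1)$. Let $e^{\pm i\phi_j}$, $1\le j\le N$, be the nontrivial eigenvalues. By Weyl's integration formula, the numbers $2\cos\phi_j$ form an orthogonal polynomial ensemble. In the variable $X=2\cosh\eta$, its monic orthogonal polynomials $\pi_j$, $j\ge1$, are:

* $2\cosh j\eta$ for $SO(2N)$;
* $\langle(2j+1)\eta\rangle/\langle\eta\rangle$ for $SO(2N+1)$;
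* $\langle(2j+2)\eta\rangle/\langle2\eta\rangle$ for $Sp(2N)$ and $O^-(2N+2)$.

The Heine–Christoffel formula [BH] states that
$$\mathbb E\prod_{l=1}^{2n}\prod_{j=1}^N(X_l-2\cos\phi_j)=\frac{\det(\pi_{N+i-1}(X_l))_{i,l=1}^{2n}}{\prod_{l<l'}(X_{l'}-X_l)}.$$
Including the forced eigenvalues $\pm1$, we find that $F_N$ is the limit of
$$\pm\frac{\det\big(e^{\ell_i\eta_l}+\varepsilon e^{-\ell_i\eta_l}\big)_{i,l=1}^{2n}}{\prod_{l<l'}\langle\eta_{l'}-\eta_l\rangle\langle\eta_{l'}+\eta_l\rangle\prod_l\langle2\eta_l\rangle^{\nu}},\qquad \ell_i=s+i-n-\tfrac12,\tag{1}$$
as a block of $2q_i$ of the $\eta_l$ tends to $y_i$ for each $i$. Here $\varepsilon=1$ for $SO(2N)$ and $\varepsilon=-1$ otherwise, while $\nu=1$ for $Sp(2N)$ and $\nu=0$ otherwise. The overall sign is independent of $N$. Let $f$ be this limit.

At $N=0$, $f$ equals $1$, $2$, $\prod|1-t_i|^{2q_i}$ or $\prod|1-t_i^2|^{2q_i}$, which gives property 1. For $-\iota/2\le N<0$, either two of the $\ell_i$ are opposite, or $\varepsilon=-1$ and some $\ell_i$ is zero. This gives property 2.

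By multilinearity and the Vandermonde formula, (1) equals
$$\sum_{\epsilon\in\{\pm1\}^{2n}}\pm\frac{e^{s\sum\epsilon_l\eta_l}}{\prod_{l<l'}\langle\epsilon_l\eta_l+\epsilon_{l'}\eta_{l'}\rangle\prod_l\langle2\eta_l\rangle^\nu}.$$
Set $\eta_l=y_{i(l)}+lh$, where $i(l)$ is the block of $l$, and take the coefficient of $h^0$ in each summand. Since
$$\langle\alpha\cdot y+x\rangle=\langle\alpha\rangle\big(\cosh\tfrac x2+c_\alpha\sinh\tfrac x2\big),\tag{2}$$
this coefficient has the form of an admissible function, with $a=\sum\epsilon_le_{i(l)}\in2\mathbb Z^k$.

It remains to check the spanning condition. If two signs in block $i$ agree, then $m_{2e_i}>0$. Otherwise $q_i=1$ and both signs occur in block $i$. Since $n\ge2$, there is another block $j$, and both $e_i+e_j$ and $\pm(e_i-e_j)$ occur. In either case $e_i$ lies in the span.

The number of brackets in each summand is $n(2n-1)+2n\nu\equiv n\pmod2$. Negating $(s,y,h)$ therefore gives property 3.

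### Circular ensembles

Let $J_\lambda$ be the monic Jack polynomial with parameter $1/\theta$. Matsumoto [M, §4.2] proved that $F_N=\prod t_i^{-q_iN}J_{(N^n)}(x)$, where $x$ lists each $t_i$ exactly $2q_i$ times. We use the following facts from [Mac, VI.10], in variables $z_1,\dots,z_n$.

* The $J_\lambda(z)$ are orthogonal on the torus for the weight $\prod_{j\ne j'}(1-z_j/z_{j'})^\theta$.
* $J_{(N^n)}(z)=(z_1\cdots z_n)^N$.
* $\prod_{l,j}(1-x_lz_j)^{-\theta}=\sum_\lambda b_\lambda J_\lambda(x)J_\lambda(z)$, where $b_{(N^n)}=\prod_{l=0}^{n-1}\frac{(\theta l+\theta)_N}{(\theta l+1)_N}=\omega(N)$.

For $N\ge0$ they give
$$\omega(N)F_N=c\prod_it_i^{-q_iN}\oint\prod_{j\ne j'}(1-z_j/z_{j'})^\theta\prod_{j=1}^n\frac{z_j^{N-1}\,dz_j}{\prod_i(1-t_i/z_j)^{2\theta q_i}},$$
where the contours are large circles and $c$ is independent of $N$. Let $f$ be the right side. Property 1 holds. For $N<0$, expansion at infinity shows that $f=0$, which gives property 2.

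The integrand has order at least $s+\theta-1$ at $z_j=0$. So for $s\ge0$, $f$ is a sum of residues in which each $z_j$ is at some $t_i$. With $z_j=e^{\zeta_j}$, the integrand, including the prefactor, is a constant times
$$e^{s(\sum\zeta_j-\sum q_iy_i)}\prod_{j<j'}\langle\zeta_j-\zeta_{j'}\rangle^{2\theta}\prod_{i,j}\langle\zeta_j-y_i\rangle^{-2\theta q_i}\,d\zeta.$$
Negating $(s,y,\zeta)$ multiplies each residue by $(-1)^n$, which gives property 3.

Consider a residue with $n_i=q_i+a_i$ variables at $y_i$, so that $\sum a_i=0$. The Laurent expansion in these variables has total degree at least $\theta n_i(n_i-1-2q_i)$. Hence the residue vanishes unless $|a_i|\le q_i$ for all $i$. By (2), it has the form of an admissible function, with
$$m_{e_i-e_j}=2\theta(q_iq_j-a_ia_j)\ge0.$$
This exponent vanishes only when $a_i/q_i=a_j/q_j=\pm1$. Since $\sum a_i=0$, for $k\ge2$ the pairs with positive exponent form a complete multipartite graph with at least two parts. That graph is connected, so the roots span. ∎

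## 4. Derivatives modulo a prime, and the family $P^U_{p,1}$

The polynomials $P^U,P^{Sp},P^{SO}$ are integer-valued, because $Z_q$ is an integer combination of characters. By symmetry, it suffices to study their roots $-m$ with $m\le\iota/2$.

Let $\Delta$ be the forward difference operator. On polynomials, $d/dx=\sum_{i\ge1}(-1)^{i-1}\Delta^i/i$. Suppose that $p$ is an odd prime and $f$ is integer-valued of degree less than $p^{e+1}$. Then for $x\in\mathbb Z$, the number $p^ef'(x)$ is $p$-integral and
$$p^ef'(x)\equiv\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}\Delta^{ip^e}f(x)\pmod p.\tag{3}$$

**Proof of Theorem 2 for $P=P^U_{p,1}$.** The difference $Z_1(g)^p-Z_1(g^p)$ is $p$ times a symmetric Laurent polynomial in the eigenvalues with integer coefficients. Hence
$$P(N)\equiv\mathbb E Z_1(g^p)=\mathbb E|\det(1-g^p)|^2\pmod p.$$
The last expression is the $N\times N$ Toeplitz determinant with symbol $2-z^p-z^{-p}$. Sorting indices modulo $p$ splits it into tridiagonal blocks, and a block of size $l$ has determinant $l+1$. So for $0\le j<p$,
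$$P(j-p+py)\equiv y^{p-j}(y+1)^j\pmod p\qquad(y=0,1,2,\dots).$$
The case $y=0$ comes from Theorem 1.

Modulo $p$, the right side takes the same values as
$$\varphi(y)=y^{p-j}(y+1)^j-y^p+y,$$
which has degree less than $p$. Also, $\Delta^p$ is congruent to the difference operator with step $p$. Since $\deg P<p^2$, (3) gives $pP'(j-p)\equiv\varphi'(0)$. This equals $1$ for $j<p-1$ and $2$ for $j=p-1$. So $-p,\dots,-1$ are simple roots. ∎

## 5. Proof of Theorem 3(a)

Put $r=2q$ and $T=t^2$. In the unitary case take $(t_1,t_2)=(t,t^{-1})$. By Section 3, $F_N$ is the character of $K=U(2r)$, respectively $K=Sp(2r)$, with highest weight $(N^r)$, evaluated at $\tau=\operatorname{diag}(tI_r,t^{-1}I_r)$. The dimension $D(N)$ of this representation is
$$\prod_{1\le i,j\le r}\Big(1+\frac N{i+j-1}\Big),\qquad\text{respectively}\qquad\prod_{1\le i\le j\le r}\Big(1+\frac{2N}{i+j}\Big).$$
In both cases $D$ is positive on $(-1,\infty)$ and has a simple zero at $-1$.

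The representation is generated by $v^{\otimes N}$, where $v=e_1\wedge\dots\wedge e_r$. Schur orthogonality gives
$$F_N=D(N)\int_K(\tau gv,gv)^N\,dg.$$
The matrix coefficient $(\tau gv,gv)$ is the determinant of a compression of $\tau$. It therefore has the form
$$\psi(T)=T^{-q}\prod_{i=1}^r(x_iT+1-x_i),\qquad 0\le x_i\le1.$$

The doubly infinite Toeplitz matrix of $\psi$ is a shifted product of nonnegative bidiagonal matrices. So its $L\times L$ section $\Psi_L$ has all minors nonnegative. Such matrices have nonnegative real eigenvalues [GK], and these are at most $1$ by the row sums. For fixed $N$, all but boundedly many diagonal entries of $\Psi_L^N$ equal $\operatorname{CT}\psi^N$. Thus $\operatorname{CT}\psi^N=\lim_L L^{-1}\operatorname{tr}\Psi_L^N$ is a moment sequence on $[0,1]$.

Averaging over $K$, we obtain a finite nonzero positive measure $\mu$ with
$$\frac{P(N)}{D(N)}=\int_{(0,1]}y^N\,d\mu(y)\qquad(N=1,2,\dots).$$
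Both sides are bounded and analytic on $\operatorname{Re}N\ge1$, so they agree there by Carlson's theorem. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence, if that is finite. Since $P/D$ is regular on $[-1,\infty)$, the formula holds on that whole interval. Hence $P/D>0$ there. So $P>0$ on $(-1,\infty)$ and $P'(-1)>0$. The symmetry completes the proof. ∎

## 6. A formula for the derivative

In this section $P$ is $P^U_{2,q}$, $P^{Sp}_{1,q}$ or, for $q\ge2$, $P^{SO}_{1,q}$. With $r=2q$ and $d=\deg P$, we have $d+1=r^2$, $\binom{r+1}2$ or $\binom r2$ respectively. Put
$$v(l)=\Big(\binom l0,\dots,\binom l{r-1}\Big),\qquad V(l_1,\dots,l_r)=\det(v(l_i))=\prod_{i<j}\frac{l_j-l_i}{j-i}.$$

**Unitary case.** For any $r,s$, let $\ell=(0,\dots,r-1,s,\dots,s+r-1)$ and define
$$\mathcal D_{r,s}(u,T)=\sum_I\operatorname{sgn}(I)\,V(\ell_I)V(\ell_{I^c})\,u^{b(I)}\,T^{\sum_{i\in I}\ell_i-\binom r2}.$$
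Here $I$ runs over the $r$-subsets of $\{1,\dots,2r\}$, and $b(I)=\#\{i\in I:i>r\}$. The sign is $\pm(-1)^{\sum_{i\in I}i}$, normalized so that the top term in $u$ is $u^rT^{rs}$. Set
$$W_N=u^{-q}T^{-qN-1}\mathcal D_{r,N+r}.$$

**Symplectic and orthogonal cases.** Let $\ell_i=N+i$ for $Sp$ and $\ell_i=N+i-1$ for $SO$. With $u=U^2$ and $T=t^2$, set
$$W_N=T^{(d-1)/2}\det\big(Ut^{\ell_i}v(\ell_i)\mp U^{-1}t^{-\ell_i}v(-\ell_i)\big)_{i=1}^r,\tag{4}$$
taking the upper sign for $Sp$.

The confluent forms of the Schur bialternant and of (1) give, in all three cases,
$$F_N=\frac{T\,W_N(1,T)}{(T-1)^{d+1}}.$$
For $0\le x<d$ put
$$\gamma_d(x)=\frac{d}{dx}\binom xd=(-1)^{d-1-x}\frac{x!\,(d-1-x)!}{d!}.$$
Define linear maps by $\mathcal A(u^a)=\max(a,0)$ and $\mathcal B(T^x)=\gamma_d(x)$. For every Laurent polynomial $f$,
$$\mathcal A\big((u-2+u^{-1})f\big)=[u^0]f.\tag{5}$$

**Lemma 6.** For integers $1\le m\le\iota/2$, we have $P'(-m)=\mathcal{BA}\,W_{-m}$.

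*Proof.* Expand $W_N$ as a sum over $I$, or over the choices of sign in (4). Each term has the form $c(N)u^aT^{x(N)}$, where $c$ is a polynomial, $|a|\le q$, and $x(N)=aN+x(0)$. In the three cases, $x(N)+1$ is at least
$$(q+a)^2+aN,\qquad\binom{q+a+1}2+aN,\qquad\binom{q+a}2+aN.$$
These are positive for integers $-\iota/2\le N\le-1$. Complementing $I$, or reversing all signs, replaces $x$ by $d-1-x$. So $0\le x(N)<d$ in this range.

In the expansion at $T=\infty$, the constant term of $T^{x+1}(T-1)^{-d-1}$ is $\binom xd$ for $x\ge0$, and is $0$ for $x<d$. For $N\ge1$, the terms with $a>0$ have $x(N)\ge0$, and the others have $x(N)<d$. Hence, as polynomials,
$$P(N)=\sum_{\text{terms with }a>0}c(N)\binom{x(N)}d.$$
Every binomial coefficient here vanishes at $N=-m$. Differentiating gives the result. ∎

## 7. The polynomials $P^U_{2,q}$

We first show that
$$\mathcal D_{r,j}=(u-1)^{r-j}\mathcal D_{j,r}\qquad(0\le j\le r),\tag{6}$$
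where $\mathcal D_{0,r}=1$.

Up to sign and a power of $T$, $\mathcal D_{r,j}$ is the determinant with columns $(v(\ell_i),u_iT^{\ell_i}v(\ell_i))$, where $u_i=1$ for $i\le r$ and $u_i=u$ otherwise. Each $c\in\{j,\dots,r-1\}$ occurs twice in $\ell$. Its two columns can be replaced by $(v(c),0)$ and $(0,v(c))$ after extracting the factor $(u-1)T^c$. Modulo these $v(c)$, and in a suitable basis, $v(l)$ becomes $\prod_c(l-c)$ times its analogue of length $j$. The remaining determinant is therefore $\mathcal D_{j,r}$ times a constant and a power of $T$. Comparing top terms in $u$ proves (6).

Now let $r=2q$, $2\le m\le r$ and $j=r-m$. Lemma 6, (5) and (6) give
$$P'(-m)=\mathcal B\,[u^{q-1}]\;T^{qm-1}(u-1)^{m-2}\mathcal D_{j,r}(u,T).\tag{7}$$

**Proof of Theorem 3(b).** The list defining $\mathcal D_{j,r}$ is strictly increasing, so all its $V$ factors are positive. Up to a fixed sign, its term $u^bT^e$ has sign $(-1)^{e+mb}$. Again up to fixed signs, $\mathcal B$ contributes $(-1)^e$, and extracting the coefficient contributes $(-1)^b\binom{m-2}{q-1-b}$.

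If $m$ is odd, all terms of (7) therefore have the same sign, and those with $b=\lfloor j/2\rfloor$ are nonzero. If $m=2$, only $b=q-1$ contributes, so again there is no cancellation. Finally,
$$P'(-2q)=\pm\binom{2q-2}{q-1}\gamma_d(2q^2-1)\ne0.\tag{8}$$
The case $m=1$ is part (a). ∎

**Proof of Theorem 2 for $P^U_{2,q}$, where $2q=p+1$.** By Theorem 3, we may assume that $m$ and $j$ are even and $2\le j\le p-1$. In $j$ variables, $V$ has denominator prime to $p$. Together with (6), this gives
$$\mathcal D_{j,p+1}(u,T)\equiv\mathcal D_{j,1}(uT^p,T)=(uT^p-1)^{j-1}(uT^{p+j}-1)\pmod p.$$
Since $d=p^2+2p<2p^2$, (3) and Lucas's theorem give
$$p^2\gamma_d(x)\equiv\binom x{2p}\equiv\binom{\lfloor x/p\rfloor}2.$$
A term containing $u^b$ in the product above has $x=qm-1+pb$ or $x=qm-1+pb+j$ in (7). In both cases $\lfloor x/p\rfloor=m/2+b$. Therefore
$$p^2P'(-m)\equiv\pm\sum_b\binom jb\binom{p-1-j}{q-1-b}\binom{m/2+b}2.$$

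The first two factors, divided by the $p$-adic unit $\binom{p-1}{q-1}$, form a hypergeometric distribution. It has mean $j/2$ and variance $j(p-1-j)/(4(p-2))$. Since $m/2+j/2=q\equiv\frac12$, we get
$$p^2P'(-m)\equiv\pm\frac12\Big(-\frac14+\frac{j(j+1)}8\Big)=\pm\frac{(j-1)(j+2)}{16}.$$
This is nonzero modulo $p$ for even $j\in[2,p-1]$. ∎

## 8. The polynomials $P^{Sp}_{1,q}$ and $P^{SO}_{1,q}$

In (4), the column with $\ell_i=0$ is $(U\mp U^{-1})v(0)$. The two columns with $\ell_i=\pm l$ have exterior product $(u-u^{-1})\,v(-l)\wedge v(l)$.

**The central roots.** At $N=-q$ for $Sp$, and at $N=1-q$ for $SO$, the exponents are $1-q,\dots,q$. Since $\Delta^{2q}v=0$, the vector $v(q)+v(-q)$ lies in the span of the $v(l)$ with $|l|<q$. So
$$W_N=T^{(d-1)/2}(U\mp U^{-1})(u-u^{-1})^{q-1}(Ut^q\pm U^{-1}t^{-q}).$$
We have $d-1\equiv q\pmod 2$, and hence $\gamma_d(d-1-x)=(-1)^q\gamma_d(x)$. Lemma 6 and (5) now give
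$$(P^{Sp}_{1,q})'(-q)=\pm2\binom{q-2}{\lfloor q/2\rfloor-1}\gamma_d(q^2-1)\qquad(q\ge2),\tag{9}$$
$$(P^{SO}_{1,q})'(1-q)=2E_q\,\gamma_d(q^2-1)\qquad(q\ge3).\tag{10}$$
Here $E_q=[u^0](u^2+3u+3+u^{-1})(u-u^{-1})^{q-3}$. Its absolute value is $\frac{2q}{q-1}\binom{q-3}{(q-3)/2}$ for odd $q$, and $2\binom{q-3}{(q-2)/2}$ for even $q$.

We will use Dixon's summation in the following form, for integers $A,B\ge0$ and $C\ge A+B$:
$$
\begin{aligned}
S(A,B,C)&:=\sum_i(-1)^i\binom{2A}{A+i}\binom{2B}{B+i}(C+i)!\,(C-i)!\\
&=\frac{(2A)!\,(2B)!\,C!\,(C-A)!\,(C-B)!}{A!\,B!\,(A+B)!\,(C-A-B)!}.
\end{aligned}\tag{11}
$$
This is the usual polynomial identity $\sum_i(-1)^i\binom{A+B}{A+i}\binom{B+z}{B+i}\binom{A+z}{A-i}=\frac{(z+1)_{A+B}}{A!B!}$ at $z=-C-1$.

**Proof of Theorem 2 for $P^{Sp}_{1,q}$, where $2q=p+1$.** By Theorem 3(a) and (9), we may assume $q\ge3$ and $2\le m\le q$. Put $J=q-m$ and $\lambda=p+1-m$. The exponents in $W_{-m}$ are $1-m,\dots,\lambda$.

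Modulo $p$ we have $v(l+p)=v(l)+e$, where $e$ is the last basis vector. Reduce the columns with $|l|<m$ as above. Modulo their span, $v(\pm\lambda)=\pm e$. The other columns form $J$ pairs $\{l,p-l\}$, and modulo $e$ each pair gives a factor $ut^p-u^{-1}t^{-p}$. The top coefficient in $u$ fixes the constant, so
$$W_{-m}\equiv T^{(d-1)/2}(U-U^{-1})(u-u^{-1})^{m-1}(ut^p-u^{-1}t^{-p})^J(Ut^\lambda+U^{-1}t^{-\lambda}).$$
By (5),
$$\mathcal AW_{-m}\equiv T^{(d-1)/2}[u^0]\,(u-u^{-1})^{m-2}(ut^p-u^{-1}t^{-p})^J\big((1+u)t^\lambda+(1+u^{-1})t^{-\lambda}\big).$$
The $t^\lambda$ and $t^{-\lambda}$ parts contribute equally under $\mathcal B$, as one sees by inverting $u$ and $t$.

Since $d=p(q+1)<p^2$, (3) and Lucas's theorem give $p\gamma_d(x)\equiv\gamma_{q+1}(\lfloor x/p\rfloor)$. Choosing $b$ factors $ut^p$ in the $t^\lambda$ part gives $x=p(b+1)+m(p-1)/2$. Thus $\lfloor x/p\rfloor=y_b:=b+\lceil m/2\rceil$, and
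$$pP'(-m)\equiv\pm\frac{2\Sigma}{(q+1)!},\qquad\Sigma=\sum_b(-1)^b\binom Jb\binom{m-2}{\lfloor q/2\rfloor-1-b}\,y_b!\,(q-y_b)!.$$

Put $A=\lceil J/2\rceil$, $B=\lceil m/2\rceil-1$, $C=\lfloor q/2\rfloor$ and $i=b-\lfloor J/2\rfloor$. Up to sign, $\Sigma$ is the sum in (11) with an extra factor inserted:

| $q$ | $m$ | Extra factor | $\pm\Sigma/S(A,B,C)$ |
|---|---|---|---|
| even | even | $1$ | $1$ |
| even | odd | $(A+i)(B+i)/(4AB)$ | $C/4$ |
| odd | even | $(A+i)(C+1-i)/(2A)$ | $(C+1)(B+1)/2$ |
| odd | odd | $(B-i)(C+1+i)/(2B)$ | $(C+1)(A+1)/2$ |

In the first row $C=A+B+1$. In the other rows $C=A+B$, and the last column is obtained as follows. Inserting $i$ gives $0$ by symmetry. Inserting $i^2$ gives
$$(C+1)^2S(A,B,C)-S(A,B,C+1)=-(C+1)AB\cdot S(A,B,C).$$
All factors in the resulting product formulas are at most $q+1<p$. Hence $pP'(-m)$ is a $p$-adic unit. This completes the proof of Theorem 2. ∎

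## 9. The central root of $P^U_{3,q}$

**Lemma 7.** Let $q$ be odd, $P=P^U_{3,q}$ and $d=9q^2-2$. For every prime $p$ with $d/2<p\le d$, the number $pP'(-3q)$ is a $p$-adic unit.

*Proof.* Put $n=3q$, $s=N+n$ and $w=3q^2$. Let $\mathcal E_s(u,t)$ be the $2n\times2n$ determinant with rows indexed by $(i,\nu)$, where $1\le i\le3$ and $0\le\nu<2q$. Row $(i,\nu)$ lists the $\nu$-th Taylor coefficients at $z=t_i$ of
$$1,\ z,\dots,z^{n-1},\ u_iz^s,\dots,u_iz^{s+n-1}.$$
By the bialternant formula, for a fixed choice of sign,
$$G_s(u,t):=\pm\frac{\prod_i(u_it_i^{s-n})^{-q}\;\mathcal E_s(u,t)}{\prod_{i<j}(t_i-t_j)^{4q^2}}=\sum_au^at^{sa}R_a(s;t)$$
equals $F_N$ at $u=(1,1,1)$. Each $R_a$ is polynomial in $s$.

The sequences $s^jt^{sa}$ are linearly independent over $\mathbb C(t)$. So Section 3 shows that each $t^{sa}[s^j]R_a$ is a sum of admissible functions. By Lemma 5, its constant term is a polynomial in $s$ that vanishes at $0$. Hence
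$$P'(-3q)=\sum_a\frac{d}{ds}\operatorname{CT}\big(t^{sa}R_a(0;t)\big)\Big|_{s=0}.\tag{12}$$

*Computing $G_0$.* Suppose that $\mathcal E_0=0$ at a point where the $u_i$ are distinct and the $t_i$ are distinct. Then there are polynomials $f_1,f_2$ of degree less than $n$, not both zero, such that $f_1+u_if_2$ vanishes to order $2q$ at $t_i$. Their Wronskian has degree at most $2n-4$ and at least $3(2q-1)=2n-3$ zeros, so it vanishes. Thus $f_1,f_2$ are scalar multiples of one nonzero polynomial. That polynomial vanishes to order $2q$ at two of the $t_i$, which is impossible since $4q>n-1$.

By the Nullstellensatz, symmetry and homogeneity, it follows that
$$\mathcal E_0=C_0\prod_{i<j}(u_i-u_j)^q(t_i-t_j)^{q^2},\qquad C_0\in\mathbb Z.$$
The Wronskian argument also works over $\overline{\mathbb F}_p$, because $p>n$. So $p\nmid C_0$. With $\delta(t)=\prod_{i<j}(t_i-t_j)/(t_1t_2t_3)$, we obtain
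$$G_0=\pm C_0\,\delta(u)^q\,\delta(t)^{-w}.$$

*Evaluating (12).* Let $K_w(a)=\operatorname{CT}\,t^a\delta^{-w}$, where $a=(x,y-x,-y)$. This is symmetric in $x,y$, and vanishes unless both are positive. For $0\le x\le y$ it equals
$$\sum_{0\le l<x}\binom{l+w-1}{w-1}\binom{x-l-1}{w-1}\binom{y-l-1}{w-1}.$$
This is a polynomial divisible by $x$, so its linear part is $\kappa x$ for some constant $\kappa$. Since $K_1(a)=\max(0,\min(x,y))$, we have $\frac d{ds}K_w(sa)|_{s=0}=\kappa K_1(a)$. With $h=(q-1)/2$, (12) and the three-variable Dyson identity give
$$P'(-3q)=\pm C_0\kappa\operatorname{CT}\delta^{q-1}=\pm C_0\kappa\,\frac{(3h)!}{h!^3}.$$

To find $\kappa$, use Euler's transformation
$$\sum_l\binom{l+w-1}{w-1}^2z^l=(1-z)^{1-2w}\sum_i\binom{w-1}i^2z^i.$$
Since $d=3w-2$, it gives $K_w(x,0,-x)=\sum_i\binom{w-1}i^2\binom{x+2w-2-i}d$. Differentiating at $x=0$ yields
$$\kappa=\pm S(A,A,3A)/d!,\qquad A=(w-1)/2.$$
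By (11), the numerator is nonzero and has no prime factor exceeding $3A<d/2$. The prime $p$ divides $d!$ exactly once, so the lemma follows. ∎

## 10. Proof of Theorem 4

Let $R$ be the number of distinct integer roots. We may assume $d-p<R$, since otherwise the bound is trivial. This gives the following lower bounds.

| $P$ | $d$ | $R$ | Lower bound for $p$ |
|---|---|---|---|
| $P^U_{2,q}$ | $4q^2-1$ | $4q-1$ | $(2q-1)^2$ |
| $P^{Sp}_{1,q}$ | $2q^2+q-1$ | $2q$ | $2q^2-q$ |
| $P^{SO}_{1,q}$ | $2q^2-q-1$ | $2q-2$ | $2q^2-3q+2$ |
| $P^U_{3,q}$ | $9q^2-2$ | $6q-1$ | $9q^2-6q$ |

In each case $p>d/2$ and $p>R$. In (8), (9) and (10), $p$ divides $d!$ exactly once and divides no other factor. Together with Lemma 7, this gives in each case an integer $x_0$ with $pP'(x_0)\not\equiv0\pmod p$.

By (3), for all integers $x$,
$$pP'(x)\equiv\Delta^pP(x)\pmod p.$$
The polynomial $\Delta^pP$ is integer-valued of degree $d-p<p$, so its coefficients are $p$-integral. Its reduction modulo $p$ does not vanish at $x_0$, and so has at most $d-p$ roots in $\mathbb F_p$. Every multiple integer root of $P$ gives such a root. The $R$ integer roots are consecutive, hence distinct modulo $p$. This proves the bound.

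For the last assertion we use Selberg's theorem [S]: all but $o(X)$ integers $x\le X$ have a prime in $[x,x+x^{1/3}]$. Fix $0<\epsilon<1$. The intervals $(d-\epsilon q,d]$, for $Y\le q\le2Y$, are disjoint and lie below $36Y^2$. Each one that contains no prime contains $\gg_\epsilon Y$ of Selberg's exceptional integers. So only $o(Y)$ of them contain no prime. Hence $d-p=o(q)$ outside a set of density zero, while $R\ge2q-2$. ∎
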